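\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Xh}{\widehat X}
\newcommand{\Yh}{\widehat Y}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\diam}{diam}

\title{Convexity of distance functions in branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Allcock's theorem that a cover of a $\CAT(\kappa)$ space, branched over a closed convex set, has $\CAT(\kappa)$ triangles, and is geodesic when that set is complete. Every distance in the cover is given by one of two formulas, neither of which involves the cover. This reduces the curvature bound to a convexity check in one real variable. We need no globalization theorem, patchwork of triangles, metric completion or limit of spaces. For $\kappa>0$ we also remove one of the two diameter hypotheses.
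\end{abstract}

\section{Introduction}

Our aim is to give an elementary explanation of the fact that branching over a convex set preserves upper curvature bounds. Let $\Xh$ be a $\CAT(\kappa)$ space, of diameter less than $\pi/(2\sqrt\kappa)$ if $\kappa>0$, and let $\Delta$ be a closed convex subset. Form $\Yh$ by attaching one copy of $\Delta$ to a covering space of $\Xh-\Delta$. Allcock \cite[Theorem 3.1]{A99} proved that the triangles of $\Yh$ satisfy $\CAT(\kappa)$, and that $\Yh$ is geodesic if $\Delta$ is complete. For $\kappa>0$ he also assumed a bound on the diameter of $\Yh$. The cover may have infinitely many sheets, and $\Xh$ need be neither complete nor locally compact. The statement goes back to Gromov \cite[4.3--4.4]{G}, and the case of complete $\Delta$ was published in \cite{A00}. We prove both assertions, in this generality, as theorem~\ref{main}.

The proof in \cite{A99} treats triangles with an edge in $\Delta$ by constructing a path from an infinite sequence of comparison complexes. It establishes uniqueness and convergence properties of geodesics in $\Yh$, and then works through seven kinds of triangles, one of them by Alexandrov's patchwork. A quicker route appears in \cite{AKP1}, in the solution to an exercise on double covers of $\CAT(0)$ spaces branched along a geodesic. There one thickens $\Delta$ to its $\varepsilon$-neighborhood, obtains a local curvature bound from Reshetnyak's gluing theorem, applies the Cartan--Hadamard theorem, and lets $\varepsilon\to0$. This leaves the global part of the work to the Cartan--Hadamard theorem, so further arguments are needed if the spaces are incomplete or $\kappa>0$.

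We work directly with the distance from a point $p\in\Yh$. Its value at $q$ is either the distance between the images of $p$ and $q$ in $\Xh$, or the infimal length of a route between these images by way of $\Delta$. Along a geodesic that projects to a geodesic, both candidates are convex functions, in the sense appropriate to $\kappa$. Now suppose that $f_0\le f_1$ are convex and that $f$ is a continuous function agreeing with one of them at each point. Then $f$ is convex: where $f=f_0$ it is supported from below by $f_0$, and elsewhere it coincides locally with $f_1$. So we never have to find out which formula applies where, and the monodromy of the cover plays no further role. A first variation argument then deals with the points at which the projection of a geodesic turns a corner.

Section~2 recalls the two elementary facts of comparison geometry that we quote, and expresses the $\CAT(\kappa)$ inequality as a convexity condition. Section~3 contains the proof, including the special case of the gluing theorem that it uses, and ends with the sources of the individual steps.

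\section{Background}

Our reference for metric geometry is \cite{BH}. Geodesics are minimizing and have unit speed. We write $M_\kappa^2$ for the model surface of curvature $\kappa$ and $D_\kappa$ for its diameter, which is $\pi/\sqrt\kappa$ if $\kappa>0$ and $\infty$ otherwise. A geodesic triangle \emph{satisfies $\CAT(\kappa)$} if its perimeter is less than $2D_\kappa$ and no two of its points are farther apart than the corresponding points of the comparison triangle in $M_\kappa^2$. A $\CAT(\kappa)$ space is a geodesic space, possibly incomplete, in which this holds for all triangles of perimeter less than $2D_\kappa$. Comparison triangles depend only on the three distances between the vertices, so they make sense even for points not joined by geodesics.

We quote the following results. The first is \cite[II.1.4]{BH}. The second is a consequence of Alexandrov's lemma on quadrilaterals in $M_\kappa^2$, and is called the inheritance lemma in \cite{AKP2}.

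\begin{theorem}\label{cont}
In a $\CAT(\kappa)$ space, points $x,y$ at distance less than $D_\kappa$ are joined by a unique geodesic $[x,y]$, which depends continuously on $x$ and $y$.
\end{theorem}

\begin{theorem}[Alexandrov]\label{alex}
In any metric space, let a triangle of perimeter less than $2D_\kappa$ be cut in two by a geodesic from a vertex to a point of the opposite edge. If the two resulting triangles satisfy $\CAT(\kappa)$, so does the original one.
\end{theorem}

By rescaling we assume from now on that $\kappa=-1$, $0$ or $1$. In these three cases put, respectively,
\[
\varphi(r)=\cosh r-1,\quad r^2/2,\quad 1-\cos r,
\qquad\qquad
C(r)=\cosh r,\quad 1,\quad \cos r .
\]
Thus $C=1-\kappa\varphi$, the function $\varphi$ increases strictly on $[0,D_\kappa)$, and $C(r)>0$ for $|r|<D_\kappa/2$. If two edges of a triangle in $M_\kappa^2$ have lengths $r,s$ and enclose the angle $\theta$, then the length $e$ of the third is given by the law of cosines
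\begin{equation}\label{cos}
\varphi(e)=C(s)\varphi(r)+\varphi(s)-\varphi'(r)\varphi'(s)\cos\theta .
\end{equation}

We call a function $f$ from an interval to $[0,D_\kappa)$ \emph{$\kappa$-convex at} an interior point $t$ if
\begin{equation}\label{conv}
\varphi(f(t-s))+\varphi(f(t+s))\ \ge\ 2C(s)\varphi(f(t))+2\varphi(s)
\end{equation}
for all sufficiently small $s>0$. We call it \emph{$\kappa$-convex} if this holds at every interior point. Adding two instances of \eqref{cos} with supplementary angles shows that in $M_\kappa^2$ the distance from a fixed point, measured along a geodesic, satisfies \eqref{conv} with equality for all $s$. Hence if a triangle $pxy$ satisfies $\CAT(\kappa)$, and its edge $xy$ has length $2s$ and midpoint $m$, then
\begin{equation}\label{median}
\varphi(d(p,x))+\varphi(d(p,y))\ \ge\ 2C(s)\varphi(d(p,m))+2\varphi(s).
\end{equation}
In the other direction we have the usual maximum principle.

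\begin{lemma}\label{max}
Let $\gamma\colon[0,L]\to Z$ be a geodesic from $x$ to $y$ in a metric space, and let $p\in Z$ satisfy $d(p,x)+d(p,y)+L<2D_\kappa$. Let $\bar p$ and $\bar\gamma$ be the corresponding vertex and edge of the comparison triangle. If $d(p,\gamma(\cdot))$ is $\kappa$-convex, then $d(p,\gamma(t))\le d(\bar p,\bar\gamma(t))$ for all $t$.
\end{lemma}

\begin{proof}
The function $w(t)=\varphi(d(p,\gamma(t)))-\varphi(d(\bar p,\bar\gamma(t)))$ vanishes at $0$ and $L$. At each interior $t$ it satisfies $w(t-s)+w(t+s)\ge2C(s)w(t)$ for small $s$. The function $v(t)=C(t-L/2)$ satisfies the same relation with equality, and is positive on $[0,L]$ because $L<D_\kappa$. Suppose that $w/v$ has maximum $\lambda>0$, first attained at $t$. Then $u=w-\lambda v$ has $u(t-s)<0$, $u(t)=0$ and $u(t+s)\le0$. This contradicts $u(t-s)+u(t+s)\ge2C(s)u(t)$. So $w\le0$.
\end{proof}

\section{Simple branched covers}

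We use the definition of \cite{A99}. Let $\Xh$ and $\Yh$ be length spaces and let $\Delta\subseteq\Xh$ be closed. A map $\pi\colon\Yh\to\Xh$ is a \emph{simple branched cover} over $\Delta$ if
\begin{itemize}
\item[(a)] $\pi\colon\Yh-\pi^{-1}(\Delta)\to\Xh-\Delta$ is a covering map and a local isometry;
\item[(b)] $\pi$ identifies $\pi^{-1}(\Delta)$ with $\Delta$, and $d(p,c)=d(\pi p,c)$ for all $p\in\Yh$ and $c\in\Delta$.
\end{itemize}

\begin{theorem}\label{main}
Let $\pi\colon\Yh\to\Xh$ be a simple branched cover of a $\CAT(\kappa)$ space over a closed convex set $\Delta$. When $\kappa>0$, suppose that $\diam\Xh<D_\kappa/2$.
\begin{itemize}
\item[(i)] All triangles in $\Yh$ of perimeter less than $2D_\kappa$ satisfy $\CAT(\kappa)$.
\item[(ii)] When $\Delta$ is complete, $\Yh$ is a geodesic space, and therefore a $\CAT(\kappa)$ space.
\end{itemize}
\end{theorem}

\begin{remark}
For $\kappa>0$, the statement in \cite{A99} has the further hypothesis $\diam\Yh<2D_\kappa/3$. Under that hypothesis, or for $\kappa\le0$, every triangle has perimeter less than $2D_\kappa$, so we recover that statement in full. Examples in \cite{A99} show that (ii) can fail for incomplete $\Delta$.
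\end{remark}

The hypotheses of the theorem are in force from here on. For $x,y\in\Xh$ put
\[
\rho(x,y)=\inf_{c\in\Delta}\bigl(d(x,c)+d(c,y)\bigr).
\]
This is less than $D_\kappa$, unless $\Delta$ is empty, in which case we set $\rho=\infty$.

\begin{example}
Let $\Yh$ be the universal branched cover of the plane over the origin, with polar coordinates $r\ge0$ and $\theta\in\mathbb R$. The distance from $(r,\theta)$ to $(r',\theta')$ equals the distance between their projections if $\theta$ and $\theta'$ differ by at most a half turn. Otherwise it equals $\rho=r+r'$.
\end{example}

Our first lemma says that there are never more than these two possibilities. It is the only place where we use covering space theory.

\begin{lemma}\label{two}
Let $p,q\in\Yh$.
\begin{itemize}
\item[(i)] We have $d(\pi p,\pi q)\le d(p,q)\le\rho(\pi p,\pi q)$.
\item[(ii)] If $d(p,q)<\rho(\pi p,\pi q)$, or if $q\in\Delta$, then $[\pi p,\pi q]$ lifts to a geodesic from $p$ to $q$, and $d(p,q)=d(\pi p,\pi q)$.
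\end{itemize}
In particular, $d(p,q)$ always equals $d(\pi p,\pi q)$ or $\rho(\pi p,\pi q)$.
\end{lemma}

\begin{proof}
(i) A path from $p$ to $q$ has length at least $d(\pi p,\pi q)$, by (a) if it misses $\Delta$ and by (b) if it meets $\Delta$. This gives the first inequality. The second follows from (b) and the triangle inequality.

(ii) By (i) it is enough to find a lift from $p$ to $q$ of length $d(\pi p,\pi q)$. In the first case choose a path $\sigma\colon[0,1]\to\Yh$ from $p$ to $q$ of length less than $\rho(\pi p,\pi q)$. Let $\sigma_t$ be the path $\pi\sigma$ with its portion over $[0,t]$ replaced by $[\pi p,\pi\sigma(t)]$, traversed at constant speed. By theorem~\ref{cont}, this is a homotopy with fixed endpoints from $\pi\sigma$ to $[\pi p,\pi q]$. No $\sigma_t$ is longer than $\sigma$, so all of them are too short to meet $\Delta$. The homotopy therefore lifts to one that starts at $\sigma$, and its final path is the required lift.

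If $q\in\Delta$, then $[\pi p,q]$ meets the closed convex set $\Delta$ in a terminal segment $[c,q]$. Lift the part before $c$, starting at $p$. By (b) this lift converges to $c$, and we continue along $[c,q]\subseteq\Delta$.
\end{proof}

The second lemma concerns only the base.

\begin{lemma}\label{rho}
Suppose that $\Delta$ is nonempty.
\begin{itemize}
\item[(i)] For each point $z$ and geodesic $\gamma$ of $\Xh$, the function $\rho(z,\gamma(\cdot))$ is $\kappa$-convex.
\item[(ii)] If $\Delta$ is complete, the infimum defining $\rho(x,y)$ is always attained.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x,m,y$ be $\gamma(t-s),\gamma(t),\gamma(t+s)$. If $\kappa>0$, take $s$ so small that $4\diam\Xh+2s<2D_\kappa$. Fix $a,b\in\Delta$, and form $Z$ by gluing a second copy of $\Xh$ to $\Xh$ along $[a,b]\subseteq\Delta$. Each copy keeps its metric, and the distance from the second copy $z'$ of $z$ to a point $w$ of the first copy is
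\[
d_Z(z',w)=\min_{c\in[a,b]}\bigl(d(z,c)+d(c,w)\bigr)\ \ge\ \rho(z,w).
\]
Let $c_x$ and $c_y$ attain the minimum for $w=x$ and $w=y$. Then $[z',c_x]\cup[c_x,x]$, $[x,y]$ and $[y,c_y]\cup[c_y,z']$ form a geodesic triangle in $Z$ of perimeter less than $2D_\kappa$. Cut it along $[x,c_y]$ and then along $[c_y,c_x]$. Each of the three pieces lies in one copy of $\Xh$, so the triangle satisfies $\CAT(\kappa)$ by two applications of theorem~\ref{alex}. Now \eqref{median} gives
\[
\varphi\bigl(d(z,a)+d(a,x)\bigr)+\varphi\bigl(d(z,b)+d(b,y)\bigr)
\ \ge\ 2C(s)\varphi(\rho(z,m))+2\varphi(s).
\]
Taking the infimum over $a$ and $b$ yields \eqref{conv}.

(ii) Choose $c_i\in\Delta$ with $d(x,c_i)\to u$ and $d(y,c_i)\to v$, where $u+v=\rho(x,y)$. Let $[c_i,c_j]$ have length $2s$ and midpoint $m$. Since $m\in\Delta$, either $d(x,m)\ge u$ or $d(y,m)\ge v$. In the first case \eqref{median} gives
\[
\varphi(d(x,c_i))+\varphi(d(x,c_j))\ \ge\ 2C(s)\varphi(u)+2\varphi(s)\ =\ 2\varphi(u)+2C(u)\varphi(s),
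\]
and the left side tends to $2\varphi(u)$ as $i,j\to\infty$. In the second case the same holds with $y,v$ in place of $x,u$. As $C(u)$ and $C(v)$ are positive, $s\to0$. So $(c_i)$ is a Cauchy sequence, and its limit attains the infimum.
\end{proof}

We now combine the two lemmas.

\begin{lemma}\label{key}
For each point $p$ and geodesic $\gamma$ of $\Yh$, the function $f=d(p,\gamma(\cdot))$ is $\kappa$-convex.
\end{lemma}

\begin{proof}
Let $t$ be an interior point of the domain of $\gamma$. By (a), at least one of the following two cases applies.

\smallskip
\textbf{(A)} \emph{The path $\pi\gamma$ is a geodesic near $t$.} Put
\[
f_0=d(\pi p,\pi\gamma(\cdot)),\qquad f_1=\rho(\pi p,\pi\gamma(\cdot)).
\]
By \eqref{median}, $f_0$ is $\kappa$-convex at $t$, and by lemma~\ref{two}, $f\ge f_0$. So if $f(t)=f_0(t)$, then \eqref{conv} for $f_0$ implies \eqref{conv} for $f$. Otherwise $f>f_0$ near $t$, by continuity. Then $f=f_1$ near $t$ by lemma~\ref{two}, and lemma~\ref{rho}(i) applies.

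\smallskip
\textbf{(B)} \emph{The point $c=\gamma(t)$ lies in $\Delta$.} Put $x_\pm=\gamma(t\pm s)$ and $r=d(c,p)$. If $r=0$ then \eqref{conv} is an equality, so assume $r>0$. The triples $c,p,x_\pm$ have perimeter at most $2(r+s)$, which is less than $2D_\kappa$ because $r$ and $s$ are distances in $\Xh$, by (b). Let $\theta_\pm$ be their comparison angles at $c$.

By lemma~\ref{two}(ii) there is a geodesic $\beta\colon[0,r]\to\Yh$ from $c$ to $p$ that projects to a geodesic. Case (A) shows that the functions $d(x_\pm,\beta(\cdot))$ are $\kappa$-convex. Lemma~\ref{max} and \eqref{cos} then give, as $\varepsilon\to0^+$ with $s$ fixed,
\[
2s=d(x_-,x_+)\le d(x_-,\beta(\varepsilon))+d(x_+,\beta(\varepsilon))
\le 2s-\varepsilon(\cos\theta_-+\cos\theta_+)+o(\varepsilon).
\]
Hence $\cos\theta_-+\cos\theta_+\le0$. Adding the instances of \eqref{cos} for the two comparison triangles, we obtain \eqref{conv}.
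\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(i)]
Consider a triangle $oxy$ of perimeter less than $2D_\kappa$, with points $p$ on the edge $ox$ and $q$ on the edge $oy$. We may assume $p,q\ne o$. Write $\tilde\angle$ for comparison angles at $o$. By lemma~\ref{key}, we may apply lemma~\ref{max} to the point $x$ and the edge $oy$, and also to the point $q$ and the edge $ox$. (The perimeter of the triple $o,x,q$ is at most that of $o,x,y$.) Since $e$ increases with $\theta$ in \eqref{cos}, the resulting inequalities read
\[
\tilde\angle(x,y)\ \ge\ \tilde\angle(x,q)\ \ge\ \tilde\angle(p,q).
\]
By \eqref{cos} again, $d(p,q)$ is at most the distance between the corresponding points of the comparison triangle for $oxy$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(ii)]
Let $p,q\in\Yh$. If $d(p,q)<\rho(\pi p,\pi q)$, then lemma~\ref{two}(ii) provides a geodesic from $p$ to $q$. Otherwise $d(p,q)=\rho(\pi p,\pi q)$, so by lemma~\ref{rho}(ii) and (b) there is $c\in\Delta$ with $d(p,q)=d(p,c)+d(c,q)$. Lemma~\ref{two}(ii) joins each of $p$ and $q$ to $c$ by a geodesic, and together these form a geodesic from $p$ to $q$.
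\end{proof}

\begin{remark}
Several of the ingredients are known. Lemma~\ref{max} is a form of the standard function comparison; see \cite{AKP2}. Lemma~\ref{two} is implicit in \cite{A99}, where the existence of geodesics is proved by separating the same two cases, and where lemma~\ref{rho}(ii) is also proved by a midpoint argument. The function $\rho$ reappears as $B(x,y)$ in \cite[\S3]{A13}. Lemma~\ref{rho}(i) is essentially Reshetnyak's gluing theorem \cite[II.11.1]{BH} for a double, and the subdivision into three triangles is the usual proof. Gluing along one segment at a time is what frees it from completeness. Case (B) is a version of the classical fact that adjacent angles sum to at least a straight angle. Panov and Petrunin \cite{PP} also check convexity along geodesics of a branched cover, separately at changes of formula and at corners, for a different family of functions on braid spaces. The contribution here is the use of lemma~\ref{two} in case (A), together with the reduction of case (B) to it. These two steps take the place of the global arguments in the earlier proofs.
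\end{remark}

\begin{thebibliography}{9}

\bibitem{AKP1}
S.~Alexander, V.~Kapovitch and A.~Petrunin.
\emph{An Invitation to Alexandrov Geometry: CAT(0) Spaces}.
Springer, 2019. arXiv:1701.03483.

\bibitem{AKP2}
S.~Alexander, V.~Kapovitch and A.~Petrunin.
\emph{Alexandrov Geometry: Foundations}.
Amer. Math. Soc., 2024. arXiv:1903.08539.

\bibitem{A99}
D.~Allcock.
Metric curvature of infinite branched covers.
Preprint, 1999. arXiv:math/9905167.

\bibitem{A00}
D.~Allcock.
Asphericity of moduli spaces via curvature.
\emph{J. Differential Geom.}, 55:441--451, 2000.

\bibitem{A13}
D.~Allcock.
Completions, branched covers, Artin groups, and singularity theory.
\emph{Duke Math. J.}, 162:2645--2689, 2013. arXiv:1106.3459.

\bibitem{BH}
M.~Bridson and A.~Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}.
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{G}
M.~Gromov.
Hyperbolic groups.
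In \emph{Essays in Group Theory}, MSRI Publ. 8, pages 75--263. Springer, 1987.

\bibitem{PP}
D.~Panov and A.~Petrunin.
Braid spaces have no geodesic loops.
Preprint, 2026. arXiv:2610.27437.

\end{thebibliography}
\end{document}
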